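\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}

\title{Composition and interval fragmentations:\\ a short proof of the correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basdevant showed that uniform sampling gives a bijection between the laws
of interval fragmentations and those of exchangeable fragmentations of
compositions of $\N$. We give a short proof in which only one direction
requires a branching argument. The other follows from an identity in law,
because sampling has an explicit left inverse. No representation theorem
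for exchangeable objects is assumed: the tools are the Glivenko--Cantelli
theorem and compactness.
\end{abstract}

\noindent{\bf A.M.S. Classification.} 60J25, 60G09.

\section{Introduction}

An object that breaks into linearly ordered pieces can be modelled by a
decreasing family of open subsets of $]0,1[$, as in Bertoin
\cite{Bertoin}. It can also be modelled by a process of compositions of
$\N$, that is, of partitions with ordered blocks. At a fixed time the two
models are equivalent by a theorem of Gnedin \cite{Gnedin}, the ordered
form of Kingman's paintbox theorem \cite{Kingman}. Basdevant
\cite[Theorem 3.4]{Basdevant} proved that they are equivalent as
fragmentation processes. The unordered counterpart of her result is due
to Berestycki \cite{Berestycki}.

The proof in \cite{Basdevant} takes as input Gnedin's theorem, which rests
on a martingale argument (see \cite[Section 2]{Survey}), and then treats
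the two directions separately. To pass from compositions to intervals, it
matches each component of the limiting open set with an infinite block,
relabels that block, and identifies the rescaled limit of its future with
the future of the component. Later, Foutel-Rodier, Lambert and Schertzer
\cite{FLS} extended Gnedin's theorem to nested families of compositions,
by applying it at rational times. They used this to construct Markovian
nested open sets for $\Lambda$-coalescents, a transfer through the
paintbox which is close in spirit to ours.

The purpose of this note is to show that the second direction needs no
analysis of blocks at all. Given a fragmentation of compositions and
finitely many times, we build a chain of open sets having the transitions
that we hope to find. By the first direction, a sample from this chain
has the law of the given process at those times. Since the sample
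determines the chain, we obtain at once the existence of the limiting open
sets, their nesting, and their Markov and branching properties. Of
Gnedin's theorem we then need only the existence of a mixing measure,
which we prove in a few lines.

The ingredients are classical, and the contribution lies in this way of
assembling them. The facts in Section 2 belong to Gnedin's theory. To prove
them we compare sampling with and without replacement, as Diaconis and
Freedman \cite{DF} did for de Finetti's theorem, and we use the
Glivenko--Cantelli theorem, as Gerstenberg \cite{Gerstenberg} did for
interval hypergraphs. Our first direction is Basdevant's rescaling
argument, written as a two-stage sampling like that of
\cite[Proposition 6]{Berestycki}.

Section 2 deals with a single composition. Section 3 defines the two kinds
of fragmentation and proves the correspondence.

\section{Compositions and open sets}

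\subsection{The paintbox and its left inverse}

A \emph{composition} of a subset of $\N$ is a partition of it together
with a total order on the blocks. We write $i\preceq j$ if the block of
$i$ equals or precedes that of $j$, and $\gamma_B$ for the restriction of
$\gamma$ to $B$. Put $[n]=\{1,\dots,n\}$. The space $\cC$ of compositions
of $\N$ carries the topology generated by the maps
$\gamma\mapsto\gamma_{[n]}$. A law on $\cC$ is \emph{exchangeable} if it
is invariant under finite permutations of $\N$.

Let $\cU$ be the space of open subsets of $]0,1[$, and put
$U^c=[0,1]\setminus U$. Let $d(U,U')\le1$ be the Hausdorff distance
between $U^c$ and $(U')^c$. This is the metric of
\cite{Basdevant,Gnedin}. It makes $\cU$ compact, since the nonempty closed
subsets of $[0,1]$ form a compact space. The \emph{cells} of $U$ are its
components and the singletons $\{x\}$ with $x\in\,]0,1[\,\setminus U$.
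They partition $]0,1[$ and are ordered from left to right.

Throughout, $V=(V_i)_{i\in\N}$ is a \emph{uniform sequence}: its terms
are independent and uniform on $]0,1[$.

\begin{defi}
For $U\in\cU$, the paintbox $\Phi(U,V)$ is the composition of $\N$ in
which $i\preceq j$ if and only if the cell of $V_i$ equals or precedes the
cell of $V_j$. If $U$ has law $q$ and is independent of $V$, the law of
$\Phi(U,V)$ is denoted by $P^q$. It is exchangeable.

For $\gamma\in\cC$, let $n_1,\dots,n_k$ be the successive block sizes of
$\gamma_{[n]}$, and set
\[
U_n(\gamma)=\,]0,1[\,\setminus
\Big\{\frac{n_1+\dots+n_j}{n}:1\le j\le k\Big\},
\qquad U_\gamma=\lim_{n\to\infty}U_n(\gamma).
\]
When the limit does not exist we put $U_\gamma=\emptyset$, so that
$\gamma\mapsto U_\gamma$ is a Borel map.
\end{defi}

Let $F_n$ be the empirical distribution function of $V_1,\dots,V_n$, and
let $D_n=\sup_{0\le x\le1}|F_n(x)-x|$. By the Glivenko--Cantelli theorem,
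$D_n\to0$ almost surely, and hence $\E D_n\to0$.

\begin{lem}\label{inverse}
\begin{enumerate}
\item[(i)] For every $U\in\cU$ we have
$d\big(U_n(\Phi(U,V)),U\big)\le D_n$. Hence, almost surely,
$U_{\Phi(U,V)}=U$ for all $U\in\cU$.
\item[(ii)] For each fixed $U\in\cU$, the map $\Phi(\cdot,V)$ is almost
surely continuous at $U$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The unions of initial blocks of $\Phi(U,V)_{[n]}$ are exactly the
sets $\{i\le n:V_i<x\}$ and $\{i\le n:V_i\le x\}$ with $x\in U^c$.
Therefore
\[
U_n(\Phi(U,V))^c=\{F_n(x-),\,F_n(x):x\in U^c\},
\]
and both $F_n(x-)$ and $F_n(x)$ are within $D_n$ of $x$.

(ii) If $V_i<V_j$, then $i$ and $j$ share a block when
$[V_i,V_j]\subset U$, and $i$ strictly precedes $j$ otherwise. Almost
surely no $V_i$ is one of the countably many endpoints of components of
$U$. Then either $[V_i,V_j]$ misses $U^c$, or $]V_i,V_j[$ meets $U^c$.
Each alternative persists in a neighbourhood of $U$.
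\end{proof}

\subsection{Representation of exchangeable laws}

\begin{lem}\label{onto}
Every exchangeable law $P$ on $\cC$ equals $P^q$ for some law $q$ on
$\cU$.
\end{lem}

\begin{proof}
Let $\Gamma$ have law $P$ and be independent of $V$, and let $q_n$ be the
law of $U_n(\Gamma)$. Cut $]0,1[$ into $n$ equal slots. Label them from
left to right by the elements of $[n]$, listing the blocks of
$\Gamma_{[n]}$ in order and each block increasingly. Let $J_i$ be the
label of the slot containing $V_i$. Almost surely,
\[
i\preceq j\ \text{ in }\Phi(U_n(\Gamma),V)
\quad\Longleftrightarrow\quad
J_i\preceq J_j\ \text{ in }\Gamma .
\]
Given $\Gamma$, the $J_i$ are independent and uniform on $[n]$, so they
are independent of $\Gamma$. By exchangeability, conditionally on
$J_1,\dots,J_k$ being distinct, $\Phi(U_n(\Gamma),V)_{[k]}$ has the law of
$\Gamma_{[k]}$. Thus, for any $A\subset\cC$ that depends only on the
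restriction to $[k]$,
\[
|P^{q_n}(A)-P(A)|\le k^2/n .
\]
As $\cU$ is compact, a subsequence of $(q_n)$ converges weakly to a law
$q$. The function $U\mapsto\PP(\Phi(U,V)\in A)$ is continuous, by
Lemma~\ref{inverse}(ii) and dominated convergence. Hence $P^q(A)=P(A)$
for all such $A$, and $P^q=P$.
\end{proof}

\section{The two kinds of fragmentation}

We state the definitions of \cite[Section 3]{Basdevant}, for
time-homogeneous processes, in terms of finite-dimensional laws.

\subsection{Splitting compositions}

Let $P$ be an exchangeable law on $\cC$. The kernel $P$-FRAG replaces each
block $B$ of a composition, in its place, by the restriction to $B$ of a
composition with law $P$, independently for different blocks. A
\emph{$c$-chain with steps $P_1,\dots,P_m$} is a Markov chain
$(\Gamma_0,\dots,\Gamma_m)$ on $\cC$ that starts from the one-block
composition and has $P_j$-FRAG as its $j$-th kernel.

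\begin{defi}
A process $(\Gamma(t),t\ge0)$ on $\cC$ is a $c$-fragmentation if it is
continuous in probability and there are exchangeable laws $(P_t,t>0)$ such
that, whenever $0=t_0<\dots<t_m$, the sequence $(\Gamma(t_j))_j$ is a
$c$-chain with steps $P_{t_j-t_{j-1}}$.
\end{defi}

In \cite{Basdevant} these conditions are placed on every restriction
$\Gamma_{[n]}$. This is equivalent. Indeed, the step law on $[n]$ must be
the law of $\Gamma_{[n]}(t)$, the kernels commute with restriction, and a
law on $\cC^{m+1}$ is determined by its restrictions.

\subsection{Splitting intervals}

For a nonempty open interval $I$, let $g_I$ be the increasing affine map
of $]0,1[$ onto $I$. Let $q$ be a law on $\cU$. For $W\in\cU$, write $q^W$
for the law of $\bigcup_I g_I(X_I)$, where $I$ runs over the components of
$W$ and the $X_I$ are independent with law $q$. An \emph{$i$-chain with
steps $q_1,\dots,q_m$} is a Markov chain $(W_0,\dots,W_m)$ on $\cU$ that
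starts from $]0,1[$ and has $W\mapsto q_j^W$ as its $j$-th kernel. Such a
chain exists for any choice of steps, and $W_0\supset\dots\supset W_m$
almost surely.

\begin{defi}
A process $(U(t),t\ge0)$ on $\cU$ is an $i$-fragmentation if it is
continuous in probability, it is nested ($U(t)\subset U(s)$ for $s<t$),
and there are laws $(q_t,t>0)$ such that, whenever $0=t_0<\dots<t_m$, the
sequence $(U(t_j))_j$ is an $i$-chain with steps $q_{t_j-t_{j-1}}$.
\end{defi}

\subsection{The correspondence}

\begin{theo}[Basdevant \cite{Basdevant}]\label{main}
The following constructions are mutually inverse bijections between the
laws of $i$-fragmentations and the laws of $c$-fragmentations.
\begin{enumerate}
\item[(a)] If $(U(t),t\ge0)$ is an $i$-fragmentation independent of $V$,
then $\Gamma(t)=\Phi(U(t),V)$ defines a $c$-fragmentation. Moreover,
almost surely, $U_{\Gamma(t)}=U(t)$ for all $t\ge0$.
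\item[(b)] If $(\Gamma(t),t\ge0)$ is a $c$-fragmentation, then
$U_n(\Gamma(t))$ converges almost surely for each $t$, and
$(U_{\Gamma(t)},t\ge0)$ is an $i$-fragmentation.
\end{enumerate}
\end{theo}

As in \cite{Basdevant}, the process in (b) is given at each time by an
almost sure limit, so it is understood up to modification. The next lemma
contains the only branching argument of the proof.

\begin{lem}\label{chain}
If $(W_j)_j$ is an $i$-chain with steps $q_j$, independent of $V$, then
$(\Phi(W_j,V))_j$ is a $c$-chain with steps $P^{q_j}$.
\end{lem}

\begin{proof}
The composition $\Phi(W_0,V)$ has one block. Fix $j\ge1$ and realize $W_j$
as $\bigcup_I g_I(X_I)$, where $I$ runs over the components of $W_{j-1}$
and, given $W_0,\dots,W_{j-1}$, the $X_I$ are independent with law $q_j$.
Take uniform sequences $V$ and $Y$ independent of each other and of these
variables. Redraw each point within its cell:
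\[
V_i'=\begin{cases}
g_I(Y_i)&\text{if $V_i$ lies in the component $I$ of $W_{j-1}$,}\\
V_i&\text{if }V_i\notin W_{j-1}.
\end{cases}
\]
Given $W_0,\dots,W_j$, the sequence $V'$ is again uniform. We may
therefore compute the $j$-th transition using $\Gamma_l=\Phi(W_l,V')$,
$l\le j$.

For $l<j$, each cell of $W_{j-1}$ lies in a cell of $W_l$, so
$\Gamma_l=\Phi(W_l,V)$. Each cell of $W_j$ lies in a cell of $W_{j-1}$, so
$\Gamma_j$ arises by splitting the blocks of $\Gamma_{j-1}$ in place. A
block whose cell is a point is almost surely a singleton. A block $B$
whose cell is a component $I$ splits into
\[
\Phi(X_I,Y)_B ,
\]
because $g_I$ carries $X_I$ to $W_j\cap I$, and $Y_i$ to $V'_i$ for
$i\in B$.

Now condition on $(W_0,\dots,W_{j-1},V)$. This fixes
$\Gamma_0,\dots,\Gamma_{j-1}$, while the $X_I$ and the $Y_i$ remain
independent with their original laws. Different blocks use different $X_I$
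and disjoint sets of $Y_i$. Hence the conditional law of $\Gamma_j$ is
$P^{q_j}$-FRAG$(\Gamma_{j-1},\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Lemma~\ref{chain} gives the finite-dimensional laws of $\Gamma$, with
$P_t=P^{q_t}$, and Lemma~\ref{inverse}(i) gives $U_{\Gamma(t)}=U(t)$. Any
sequence of times $s\to t$ has a subsequence along which $U(s)\to U(t)$
almost surely. Along it, $\Gamma(s)\to\Gamma(t)$ almost surely, by
Lemma~\ref{inverse}(ii) and the independence of $V$ and $U(t)$. So
$\Gamma$ is continuous in probability.

\smallskip
(b) By Lemma~\ref{onto}, choose for each $t>0$ a law $q_t$ with
$P^{q_t}=P_t$. Fix $0=t_0<\dots<t_m$, and let $(W_j)_j$ be an $i$-chain
with steps $q_{t_j-t_{j-1}}$, independent of $V$. By Lemma~\ref{chain},
$(\Phi(W_j,V))_j$ and $(\Gamma(t_j))_j$ are $c$-chains with the same
steps, so they have the same law. By Lemma~\ref{inverse}(i), each
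$U_n(\Gamma(t_j))$ therefore converges almost surely, and
\begin{equation}\label{key}
\big(\Gamma(t_j),\,U_{\Gamma(t_j)}\big)_{0\le j\le m}
\ \overset{\text{law}}{=}\
\big(\Phi(W_j,V),\,W_j\big)_{0\le j\le m}.
\end{equation}
In particular, $(U_{\Gamma(t_j)})_j$ is an $i$-chain with the required
steps.

By \eqref{key} and Lemma~\ref{inverse}(i),
$\E\,d(U_n(\Gamma(t)),U_{\Gamma(t)})\le\E D_n$ for every $t$. Hence
\[
\E\,d\big(U_{\Gamma(s)},U_{\Gamma(t)}\big)
\le2\,\E D_n+\PP\big(\Gamma_{[n]}(s)\ne\Gamma_{[n]}(t)\big).
\]
Letting $s\to t$ and then $n\to\infty$ gives continuity in probability.

By \eqref{key}, nesting holds almost surely for each pair of times. It
holds at all times at once for
$\widetilde U(t)=\bigcup_{r\in\mathbb{Q},\,r>t}U_{\Gamma(r)}$, which is a
modification of $U_{\Gamma(t)}$. Indeed, as rational $r\downarrow t$, the
compact sets $U_{\Gamma(r)}^c$ almost surely decrease to
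$\widetilde U(t)^c$, so $U_{\Gamma(r)}\to\widetilde U(t)$, while
$U_{\Gamma(r)}\to U_{\Gamma(t)}$ in probability.

\smallskip
Finally, (a) followed by (b) returns $U$, by the last assertion of (a).
By \eqref{key}, (b) followed by (a) returns the finite-dimensional laws of
$\Gamma$.
\end{proof}

\begin{rem}
Homogeneity in time played no role. The same proof applies to steps
$q_{s,t}$ on $\cU$ and $P_{s,t}$ on $\cC$ that depend on both times.
\end{rem}

\end{document}
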